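# A short energy proof of the unified homogenization theorem for the Dirichlet problem in perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing proved a homogenization theorem, with correctors and rates, for the Dirichlet Laplacian in a periodically perforated domain, covering all three regimes of hole size. His proof uses a compactness argument on large tori, periodic layer potentials, and a separate analysis in the plane. We prove both the qualitative and the quantitative theorem from two short energy computations. The first finds the mean of the cell solution by expanding a square. The second is one residual estimate, valid for all hole sizes. Both are the same in every dimension $d\ge2$.

## 1. Results and background

### 1.1 Setting and statements

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $Q=(-\frac12,\frac12)^d$. Let $T$ be a nonempty open set with Lipschitz boundary and $\overline T\subset B_{1/4}$. For $\varepsilon,\eta\in(0,1]$ put
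$$
K=\eta\overline T,\qquad D^\varepsilon=D\setminus\bigcup_{k\in I}\varepsilon(k+K).
$$
Here $I\subset\mathbb Z^d$ is any set containing every $k$ whose cell $\varepsilon(k+\overline Q)$ lies in $D$. Thus the holes in boundary cells may be kept or, as in [J1], filled in.

For $g\in L^2(D)$, let $u^\varepsilon\in H^1_0(D^\varepsilon)$ solve $-\Delta u^\varepsilon=g$ in $D^\varepsilon$. Functions in $H^1_0(D^\varepsilon)$ are extended by zero. We write $\|\cdot\|_p$ for the norm of $L^p(D)$ and $\langle\xi\rangle=\int_Q\xi$. Constants $C$ depend only on $d,T,D$.

Define
$$
(\delta,c)=
\begin{cases}
\big(\eta^{(d-2)/2},\ 1/\operatorname{Cap}(T)\big),& d\ge3,\\[2pt]
\big(\max\{1,|\log\eta|\}^{-1/2},\ 1/(2\pi)\big),& d=2,
\end{cases}
\qquad\qquad \sigma=\varepsilon/\delta .
$$
Then $\delta\le1$, and $\sigma$ is the parameter $\sigma_\varepsilon$ of [J1]. The maximum is irrelevant for $\eta\le 1/e$ and gives $\sigma=\varepsilon$ at $\eta=1$.

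Let $V=\{\xi\in H^1(Q):\xi=0\text{ a.e. on }K\}$, and let $V_{\rm per}$ be its subspace of periodic functions. The cell solution $\chi\in V_{\rm per}$ is defined by
$$
\int_Q\nabla\chi\cdot\nabla\xi=\langle\xi\rangle\qquad(\xi\in V_{\rm per}).\tag{1}
$$
The corrector of [J1] is $v(x)=\delta^2\chi(x/\varepsilon)$. It vanishes on all the holes $\varepsilon(k+K)$, $k\in\mathbb Z^d$, and satisfies $-\Delta v=\sigma^{-2}$ outside them.

For $\lambda\ge0$, let $u$ solve
$$
-\Delta u+\frac\lambda c\,u=g\ \text{ in }D,\qquad u\in H^1_0(D).\tag{2}
$$

**Theorem A (homogenization).** *Let $g\in L^2(D)$, $\eta=\eta(\varepsilon)$ and $\varepsilon\to0$.*

1. *If $\sigma\to0$ and $\eta\to0$, then $u^\varepsilon/\sigma^2\to cg$ strongly in $L^2(D)$. If $\eta\equiv1$, then $u^\varepsilon/\varepsilon^2\rightharpoonup\langle\chi\rangle g$ weakly in $L^2(D)$.*
2. *If $\sigma^{-2}\to\lambda\in[0,\infty)$, then $u^\varepsilon\to u$ weakly in $H^1(D)$ and strongly in $L^2(D)$.*

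For the rates we use the space
$$
X=\{\varphi\in W^{1,2d}_0(D):\Delta\varphi\in L^d(D)\},\qquad
\|\varphi\|_X=\|\nabla\varphi\|_{2d}+\|\Delta\varphi\|_d .
$$
By Sobolev's inequality, $W^{2,d}(D)\cap H^1_0(D)\subset X$, with $\|\varphi\|_X\le C\|\varphi\|_{W^{2,d}}$.

**Theorem B (correctors and rates).** *The following hold for all $\varepsilon,\eta\in(0,1]$.*

1. *If $g\in X$, then*
$$
\begin{aligned}
\|\nabla(u^\varepsilon/\sigma^2-vg)\|_2&\le C(\sigma+\delta)\|g\|_X,\\
\|u^\varepsilon/\sigma^2-vg\|_2&\le C(\sigma^2+\varepsilon)\|g\|_X,\\
\|u^\varepsilon/\sigma^2-cg\|_2&\le C(\sigma^2+\varepsilon+\delta)\|g\|_X.
\end{aligned}
$$
2. *If $\lambda\ge0$ and the solution $u$ of (2) lies in $X$, then*
$$
\|u^\varepsilon-c^{-1}vu\|_{H^1(D)}+\|u^\varepsilon-u\|_2\le C\big(|\sigma^{-2}-\lambda|+\delta\big)\|u\|_X .
$$

Theorem A contains [J1, Theorem 2.2], whose critical and subcritical cases are $\lambda=1$ and $\lambda=0$. Theorem B(1) contains part (1) of [J1, Theorem 2.4]. Theorem B(2) gives part (3) when $\lambda=0$, and part (2) when $\lambda=\sigma=1$, since then $\delta=\varepsilon$.

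The critical rate $O(\varepsilon)$ is printed in [J1] under the hypothesis $\sigma\to1$, but is proved there for $\sigma=1$. Theorem B gives it whenever $\sigma=1+O(\varepsilon)$, and Remark 1 shows that it is false otherwise. The corresponding extra term appears in Jing's later paper [J2].

### 1.2 Previous proofs

The limit problems go back to Marchenko–Khruslov [MK] and Cioranescu–Murat [CM] and, for $\eta=1$, to Lions [Li] and Tartar [T]. Kacimi–Murat [KM] obtained rates. Allaire [A] connected the regimes through the small-hole limit of the cell problem for the Stokes system.

Jing [J1] proved the unified theorems. His layer-potential method was extended to the Lamé and Stokes systems in [J2, JLP]. Lu [Lu] gave a unified qualitative proof for Stokes. I know of no proof of the whole of Jing's quantitative theorem other than the one by layer potentials.

Related results have been proved by energy methods, with other correctors:

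- Khrabustovskyi–Post [KP] prove operator estimates when $\sigma^{-2}$ has a finite limit.
- Righi–Shen [RS] glue correctors from exterior solutions, separately for $d\ge3$ and $d=2$. They obtain a rate relative to an intermediate Schrödinger problem.
- Sato [S] treats arbitrary perforations in the supercritical regime, with the torsion function of $D^\varepsilon$ as corrector. He also records that the strong convergence in Theorem A(1) goes back to Kacimi's thesis.

### 1.3 What is new

The contribution is the proof. It replaces the steps of [J1] as follows.

| Step in [J1] | Here |
|---|---|
| Compactness on large tori (§3) | Lemma 1 |
| Periodic layer potentials, Fredholm theory and operator perturbation (Lemma 5.1, §A.2) | Lemma 1 |
| Separate planar analysis (§6) | Lemma 1 |
| Poincaré inequality in a perforated cell (§A.1) | Lemma 1 |
| Three error computations (§5.1) | Lemma 2 |
| Passage to the limit along subsequences in each regime (§4) | Lemma 2 and density |

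The main observation is that a cut-off equilibrium potential solves the cell problem with the source $1$ replaced by another bounded source of mean $1$. It therefore differs from $\chi$ by $O(1)$ in energy. Expanding that energy gives $\langle\chi\rangle$ up to $O(1)$, which is the precision that [J1] obtains from layer potentials for $d\ge3$.

Cut-off capacitary potentials are classical as test functions and correctors [CM, KP, RS]. Here one serves only as a comparison function for $\chi$. The identity in Lemma 2 is the usual residual computation, as in [J1, §5.1]. Deducing convergence from rates by density is also standard; see for instance [S].

The proof needs weaker hypotheses than [J1]. Lipschitz boundaries replace $C^{1,\alpha}$ boundaries, and $X$ replaces $W^{2,d}_0$ (or $W_0^{2,\infty}$ in the plane). It also bounds the term caused by the filled boundary holes, which is not discussed in [J1, §5.1].

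### 1.4 Standard facts used

Besides the Sobolev, Poincaré and Morrey inequalities on the fixed sets $Q$ and $D$, we use two textbook facts.

**The boundary strip.** Let $\rho=\operatorname{dist}(\cdot,\partial D)$ and $S=\{x\in D:\rho(x)<2d\varepsilon\}$. Since $D$ is Lipschitz, $S$ meets at most $C\varepsilon^{1-d}$ cells. Hardy's inequality $\|\xi/\rho\|_2\le C\|\nabla\xi\|_2$ gives
$$
\|\xi\|_{L^2(S)}\le C\varepsilon\|\nabla\xi\|_2\qquad(\xi\in H^1_0(D)).\tag{3}
$$
Note that any cell containing a point of $D$ with $\rho\ge d\varepsilon$ lies in $D$.

**The equilibrium measure** (Frostman; see [La, Chapter II]). Let $\Gamma$ be the fundamental solution of $-\Delta$, with $\Gamma=-\frac1{2\pi}\log|x|$ in the plane. There is a probability measure $\nu_1$ on $\overline T$ whose potential $\Gamma*\nu_1$ lies in $H^1_{\rm loc}(\mathbb R^d)$ and equals a constant $M_1$ a.e. on $\overline T$. For $d\ge3$ we have $M_1=1/\operatorname{Cap}(T)$, and $M_1^{-1}\Gamma*\nu_1$ is the capacitary potential whose Dirichlet energy defines $\operatorname{Cap}(T)$.

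## 2. The cell problem

**Lemma 1.** *For all $\eta\in(0,1]$,*
$$
|\langle\chi\rangle-c\delta^{-2}|\le C,\qquad\text{and}\qquad
\|\xi\|_{L^2(Q)}\le C\delta^{-1}\|\nabla\xi\|_{L^2(Q)}\quad(\xi\in V).
$$

*Proof.* In this proof $\|\cdot\|$ is the norm of $L^2(Q)$, and $O(1)$ is uniform in $\eta$.

Let $\nu$ be the image of $\nu_1$ under $x\mapsto\eta x$, and let $U=\Gamma*\nu$. By scaling, $U$ equals a constant $M$ on $K$, namely $\eta^{2-d}M_1$ if $d\ge3$ and $M_1+\frac1{2\pi}|\log\eta|$ if $d=2$. In both cases
$$
M=c\delta^{-2}+O(1).
$$
Since $\nu$ is a probability measure on $B_{1/4}$, we have $\int_Q|U|\le C$, and $|U|+|\nabla U|\le C$ on $Q\setminus B_{1/3}$.

Fix $\zeta\in C_c^\infty(Q)$ with $\zeta=1$ on $B_{1/3}$, and put
$$
\psi=M-\zeta U\in V_{\rm per},\qquad f=2\nabla\zeta\cdot\nabla U+U\Delta\zeta .
$$
As $f$ vanishes on $B_{1/3}$, we have $|f|+|fU|\le C$. Moreover $-\Delta\psi=\Delta(\zeta U)=f-\nu$. Since $\zeta U$ has compact support, it follows that $\langle f\rangle=\nu(K)=1$.

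Hence, for every $\xi\in V$,
$$
\int_Q\nabla\psi\cdot\nabla\xi=\langle f\xi\rangle,
\qquad
|\langle f\xi\rangle-\langle\xi\rangle|=\big|\big\langle f\,(\xi-\langle\xi\rangle)\big\rangle\big|\le C\|\nabla\xi\| .\tag{4}
$$
The first identity is immediate for smooth $\xi$ vanishing near $K$, and such functions are dense in $V$. The definition of $\psi$, and (4) with $\xi=\psi$, give
$$
\langle\psi\rangle=M+O(1),\qquad \|\nabla\psi\|^2=\langle f\psi\rangle=M+O(1).\tag{5}
$$

By (4) and (5), every $\xi\in V$ satisfies
$$
|\langle\xi\rangle|\le(\|\nabla\psi\|+C)\|\nabla\xi\|\le C\delta^{-1}\|\nabla\xi\| .
$$
Together with $\|\xi-\langle\xi\rangle\|\le C\|\nabla\xi\|$, this proves the second assertion.

For the first, test (1) and (4) with $e=\chi-\psi$ and subtract:
$$
\|\nabla e\|^2=\langle e\rangle-\langle fe\rangle\le C\|\nabla e\| .
$$
So $\|\nabla e\|\le C$. Now expand the square, using (1) and (5):
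$$
O(1)=\|\nabla\chi-\nabla\psi\|^2=\langle\chi\rangle-2\langle\psi\rangle+\|\nabla\psi\|^2=\langle\chi\rangle-M+O(1).\qquad\blacksquare
$$

We now rescale. Set $q=2d/(d-1)$. For every $d\ge2$ we have $H^1\subset L^q$ and
$$
\frac1q+\frac1{2d}=\frac12,\qquad \frac2q+\frac1d=1.\tag{6}
$$

By (1) and Lemma 1, $\|\nabla\chi\|^2_{L^2(Q)}=\langle\chi\rangle\le C\delta^{-2}$. So $\int|\nabla v|^2\le C\varepsilon^d\sigma^{-2}$ on each cell. The Sobolev–Poincaré inequality and Lemma 1 also give
$$
\|\delta^2\chi-c\|_{L^q(Q)}\le C\delta^2\|\nabla\chi\|_{L^2(Q)}+|\delta^2\langle\chi\rangle-c|\le C\delta .
$$
Summing over the cells that meet $D$, respectively $S$, we obtain
$$
\|v-c\|_q\le C\delta,\qquad \|\nabla v\|_{L^2(S)}\le C\varepsilon^{1/2}\sigma^{-1}.\tag{7}
$$

Next, apply the second assertion of Lemma 1 on each cell contained in $D$, and (3) on the rest of $D$, recalling that $\varepsilon\le\sigma$. Combined with Poincaré's inequality in $D$, this gives
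$$
\|\xi\|_2\le C\min\{1,\sigma\}\|\nabla\xi\|_2\qquad(\xi\in H^1_0(D^\varepsilon)).\tag{8}
$$

## 3. One estimate for all regimes

Put $L\varphi=-c\Delta\varphi+\sigma^{-2}\varphi$.

**Lemma 2.** *If $\varphi\in X$, then $v\varphi\in H^1_0(D^\varepsilon)$, and for all $\xi\in H^1_0(D^\varepsilon)$,*
$$
\Big|\int_D\nabla(v\varphi)\cdot\nabla\xi-\int_D(L\varphi)\,\xi\Big|\le C\delta\,\|\varphi\|_X\|\nabla\xi\|_2 .\tag{9}
$$

*Proof.* By (6) and Morrey's inequality, $\varphi\mapsto v\varphi$ is continuous from $W^{1,2d}_0(D)$ to $H^1(D)$. It maps $C_c^\infty(D)$ into $H^1_0(D^\varepsilon)$, because $v$ vanishes on all holes. This proves the first claim.

For (9), we may assume that $\xi\in C_c^\infty(D^\varepsilon)$ and $\|\varphi\|_X=\|\nabla\xi\|_2=1$.

*Step 1: the residual.* Let $r=v-c$ and $\ell(z)=\int_D(\nabla v\cdot\nabla z-\sigma^{-2}z)$. By the product rule,
$$
\nabla(v\varphi)\cdot\nabla\xi=\nabla v\cdot\nabla(\varphi\xi)+r\,\nabla\varphi\cdot\nabla\xi+c\,\nabla\varphi\cdot\nabla\xi-\xi\,\nabla r\cdot\nabla\varphi .
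$$
Integrating the last two terms by parts gives
$$
\int_D\nabla(v\varphi)\cdot\nabla\xi-\int_D(L\varphi)\,\xi
=\int_D r\,(2\nabla\varphi\cdot\nabla\xi+\xi\Delta\varphi)+\ell(\varphi\xi).
$$
By (6) and (7), the integral on the right is bounded in absolute value by
$$
\|r\|_q\big(2\|\nabla\varphi\|_{2d}\|\nabla\xi\|_2+\|\xi\|_q\|\Delta\varphi\|_d\big)\le C\delta .
$$

The equation for $v$ says that $\ell(z)=0$ whenever $z\in H^1_0(D)$ has compact support disjoint from all holes. If no hole has been filled in, then $\ell(\varphi\xi)=0$ and the proof is complete.

*Step 2: the filled holes.* Let $\theta=\min\{1,(2-\rho/(d\varepsilon))_+\}$ and $\omega=\theta\xi$. Then $\omega$ vanishes outside $S$. The support of $\xi-\omega$ lies in $D^\varepsilon\cap\{\rho\ge d\varepsilon\}$, which meets no hole. So $\ell(\varphi\xi)=\ell(\varphi\omega)$.

By (3), $\|\omega\|_2\le C\varepsilon$ and $\|\nabla\omega\|_2\le C$. Sobolev's inequality for $\omega^2$ then gives
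$$
\|\omega\|_q^2=\|\omega^2\|_{d/(d-1)}\le C\|\omega\nabla\omega\|_1\le C\varepsilon .
$$
By Morrey's inequality, $|\varphi|\le C\rho^{1/2}\le C\varepsilon^{1/2}$ on $S$. Using (6) and $|S|\le C\varepsilon$, we obtain
$$
\|\nabla(\varphi\omega)\|_2\le C\varepsilon^{1/2}\|\nabla\omega\|_2+\|\nabla\varphi\|_{2d}\|\omega\|_q\le C\varepsilon^{1/2},
$$
$$
\|\varphi\omega\|_1\le C\varepsilon^{1/2}|S|^{1/2}\|\omega\|_2\le C\varepsilon^2 .
$$
With (7), it follows that $|\ell(\varphi\omega)|\le C\varepsilon\sigma^{-1}+C\varepsilon^2\sigma^{-2}\le C\delta$. $\blacksquare$

Let $\|\cdot\|_*$ be the norm dual to $\|\nabla\xi\|_2$ on $H^1_0(D^\varepsilon)$. Take $\xi=u^\varepsilon-v\varphi$ in (9) and in the equation for $u^\varepsilon$. This gives, for all $g\in L^2(D)$ and $\varphi\in X$,
$$
\boxed{\ \|\nabla(u^\varepsilon-v\varphi)\|_2\le\|g-L\varphi\|_*+C\delta\|\varphi\|_X .\ }\tag{10}
$$

## 4. Proof of the theorems

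By (8), $\|F\|_*\le C\min\{1,\sigma\}\|F\|_2$ for $F\in L^2(D)$. Also $\|\Delta z\|_*\le\|\nabla z\|_2$ for $z\in H^1(D)$. Let $h\in X$. We apply (10) to two multiples of $h$.

For $\varphi=\sigma^2h$ we have $g-L\varphi=g-h+c\sigma^2\Delta h$. Divide (10) by $\sigma$, and use (8) and $\sigma\delta=\varepsilon$:
$$
\Big\|\frac{u^\varepsilon}{\sigma^2}-vh\Big\|_2+\sigma\Big\|\nabla\Big(\frac{u^\varepsilon}{\sigma^2}-vh\Big)\Big\|_2
\le C\|g-h\|_2+C(\sigma^2+\varepsilon)\|h\|_X .\tag{11}
$$

For $\varphi=h/c$, equation (2) gives $g-L\varphi=(-\Delta+\lambda/c)(u-h)+(\lambda-\sigma^{-2})h/c$. Therefore
$$
\|u^\varepsilon-c^{-1}vh\|_{H^1}\le C(1+\lambda)\|u-h\|_{H^1}+C\big(|\sigma^{-2}-\lambda|+\delta\big)\|h\|_X .\tag{12}
$$

Finally, by (6) and (7),
$$
\|vh-ch\|_2\le C\delta\|h\|_X .\tag{13}
$$

**Proof of Theorem B.** For part 1, take $h=g$ in (11) and (13). For part 2, take $h=u$ in (12) and (13). $\blacksquare$

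**Proof of Theorem A.** Fix $h\in C_c^\infty(D)$.

*Part 1.* If $\sigma\to0$ and $\eta\to0$, then $\delta\to0$. So (11) and (13) give
$$
\limsup_{\varepsilon\to0}\|u^\varepsilon/\sigma^2-cg\|_2\le C\|g-h\|_2 .
$$
If $\eta\equiv1$, then $v=\chi(\cdot/\varepsilon)$ with $\chi$ a fixed periodic function, so $vh\rightharpoonup\langle\chi\rangle h$ in $L^2(D)$. By (11), for every $F\in L^2(D)$,
$$
\limsup_{\varepsilon\to0}\Big|\int_D\big(u^\varepsilon/\varepsilon^2-\langle\chi\rangle g\big)F\Big|\le C\|g-h\|_2\|F\|_2 .
$$
In both cases, let $h\to g$ in $L^2(D)$.

*Part 2.* Here $\delta=\varepsilon/\sigma\to0$. So (12) and (13) give
$$
\limsup_{\varepsilon\to0}\|u^\varepsilon-u\|_2\le C(1+\lambda)\|u-h\|_{H^1}.
$$
Letting $h\to u$ in $H^1_0(D)$ shows that $u^\varepsilon\to u$ in $L^2(D)$. By (10) with $\varphi=0$, the family $u^\varepsilon$ is bounded in $H^1(D)$. Hence it also converges weakly in $H^1(D)$. $\blacksquare$

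## 5. Two remarks

Neither remark is used above.

**Remark 1 (the term $|\sigma^{-2}-\lambda|$ is necessary).** Let $\lambda=1$ and $\sigma\to1$, and fix $g\neq0$ with $u\in X$. Take $\varphi=u/c$ and $\xi=u^\varepsilon$ in (9). Then $L\varphi=g+(\sigma^{-2}-1)u/c$. By the equation for $u^\varepsilon$ and (13),
$$
\int_D\nabla(v\varphi)\cdot\nabla u^\varepsilon=\int_D g\,v\varphi=\int_Dgu+O(\varepsilon).
$$
Hence
$$
\int_Dg\,(u-u^\varepsilon)=\frac{\sigma^{-2}-1}{c}\int_Du\,u^\varepsilon+O(\varepsilon).
$$
Since $\int_D u\,u^\varepsilon\to\|u\|_2^2>0$, the bound $\|u^\varepsilon-u\|_2=O(\varepsilon)$ forces $\sigma=1+O(\varepsilon)$.

**Remark 2 (the hypothesis $u\in X$).** Suppose $D$ is $C^1$, as it is in [J1], and $g\in L^d(D)$. The $L^d$-contractivity of the Dirichlet resolvent gives $(\lambda/c)\|u\|_d\le\|g\|_d$, so $\|\Delta u\|_d\le2\|g\|_d$. On a bounded $C^1$ domain, $\Delta:W_0^{1,p}\to W^{-1,p}$ is an isomorphism for $1<p<\infty$ [JK]. Since $L^d\subset W^{-1,2d}$, we get $\|u\|_X\le C\|g\|_d$. Thus Theorem B(2) holds for every $g\in L^d(D)$, with no regularity assumption on $u$. In the plane this covers every $g\in L^2(D)$.
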